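\documentclass{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathbb{G}}

\title{\bf Levi-Civita Connections and Rigidity of Quantum Isometries\\ on Noncompact Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quantum families of maps preserving a Riemannian metric are shown to preserve the Levi-Civita connection, and are then reconstructed along geodesics from their jet at one point. This proves a conjecture of Goswami and Roy: a locally compact quantum group acting faithfully and isometrically on a connected Riemannian manifold is a classical group. The manifold need be neither compact nor complete. For compact quantum groups the same conclusion is obtained for smooth actions on arbitrary connected manifolds, and for coactions on arbitrary commutative domains. A cosemisimple Hopf algebra coacting inner faithfully on a smooth irreducible affine variety is commutative precisely when the K\"ahler differentials are covariant. An involutive example on $\Bbbk[x,y,z]$ where they are not answers a question of Bichon.
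\end{abstract}

\tableofcontents

\section{Introduction}

Classical spaces can have quantum symmetries. Four points already carry an action of a genuine compact quantum group \cite{Wang}, and so do connected spaces obtained by gluing copies of a given one \cite{Huang}. Connected manifolds and irreducible varieties are expected to be much more rigid. This expectation has been tested along two lines.

The first is analytic. An action on a Riemannian manifold is isometric, in the sense of \cite{Gos09}, if it commutes with the Laplacian. Goswami and Joardar proved that a compact quantum group acting faithfully and isometrically on a compact connected manifold is a classical group \cite{GJ}. Goswami extended this to all smooth actions with the help of Brownian motion \cite{Gos20}, and actions preserving the geodesic distance were treated in \cite{CG}. In these works both the manifold and the quantum group are compact. Without compactness the picture changes, since Goswami and Roy constructed faithful actions of genuine locally compact quantum groups on connected manifolds \cite{GR}. None of their actions is isometric, and they conjectured that the theorem of \cite{GJ} remains true in the noncompact case. We know of no earlier proof of this conjecture. There is now no Haar state to average with, and no Peter--Weyl decomposition of the functions on the manifold.

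The second line is algebraic. In characteristic zero, a finite-dimensional cosemisimple Hopf algebra coacting inner faithfully on a commutative domain is commutative \cite{EW}. For infinite-dimensional Hopf algebras this is known when the algebra is generated by a comodule that has no quadratic relations besides commutativity and carries an invariant nondegenerate bilinear form \cite{EGMW}. Bichon asked whether a noncommutative, cosemisimple and involutive Hopf algebra can coact inner faithfully on a commutative domain \cite[Question 2.21]{WW}. The question is listed as open in \cite[Question 8.4]{BR}, where $\Bbbk[x,y,z]$ is proposed as a test case.
\medskip

In this paper we prove the conjecture of Goswami and Roy by studying how quantum symmetries transform connections. One step has a parallel in the work of Aschieri and Weber \cite{AW}, whose adjoint coaction on connections we use in Theorem~\ref{thm:cosemi}. In their setting a connection does not have to be covariant in order to be extended to tensor fields or to be coacted upon. Once it is so extended, the difference of two torsion-free and metric compatible connections lies in the kernel of an algebraic map $\Phi_\g$, whose injectivity is governed by the braiding. In \cite{AW} this gives uniqueness of Levi-Civita connections on a quantum group. Here their notation is used to compare the Levi-Civita connection of a classical manifold with its quantum transform. We show that the relevant braiding is the flip, so that injectivity of $\Phi_\g$ is the classical Koszul argument.

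Our first result involves no coproduct. A quantum family of isometries has commuting derivatives at each point, preserves the Levi-Civita connection, and intertwines the geodesic flows. When the target is complete, its values therefore all lie in one commutative von Neumann algebra (Theorem~\ref{thm:rigid}). For an action of a locally compact quantum group, left invariance of the Haar weight replaces completeness, and the conjecture follows (Theorem~\ref{thm:main}).

For compact quantum groups we next derive the commutativity of derivatives from a sum of squares identity. This extends the theorem of \cite{Gos20} to noncompact manifolds, by a proof that uses no probability (Theorem~\ref{thm:compact}). The same identity shows that no genuine compact quantum group coacts inner faithfully on a commutative domain (Theorem~\ref{thm:domain}). When positivity is not available we average an arbitrary connection instead. This gives a criterion for a cosemisimple Hopf algebra coacting on a smooth variety to be commutative (Theorem~\ref{thm:cosemi}). A cotriangular Hopf algebra violating the criterion answers Bichon's question in the affirmative (Theorem~\ref{thm:example}).
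\medskip

Section~\ref{Sec2} introduces quantum families of maps and their jet algebras. In Section~\ref{Sec3} we transport connections (Section~\ref{Sec3.1}) and then geodesics (Section~\ref{Sec3.2}). Section~\ref{Sec4} applies these results to locally compact and to compact quantum groups. Coactions on varieties, and the cotriangular example, are the subject of Section~\ref{Sec5}.

\section{Quantum Families of Maps and their Jets}\label{Sec2}

We attach to a quantum family of maps a $C^*$-algebra of jets at each point, and give a first order condition for its commutativity (Section~\ref{Sec2.1}). This condition holds whenever a metric is preserved (Section~\ref{Sec2.2}). Manifolds are smooth, second countable and without boundary. Throughout, $\mathcal H$ is a Hilbert space.

\subsection{Jet Algebras}\label{Sec2.1}

The following is a smooth version of the notion studied in \cite{Soltan}.

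\begin{definition}
A smooth quantum family of maps $\alpha$ from $N$ to $M$ is a collection of nondegenerate $*$-representations $\alpha_x\colon C_0(M)\to B(\mathcal H)$, $x\in N$, such that $\alpha(f)\colon x\mapsto\alpha_x(f)$ is norm smooth for all $f\in C_c^\infty(M)$.
\begin{enumerate}
\item[i.)] The jet algebra $\A_x$ is the $C^*$-algebra generated by the operators $(D\alpha(f))(x)$, where $f\in C_c^\infty(M)$ and $D$ is a scalar differential operator on $N$.
\item[ii.)] The family is classical if $[\alpha_x(f),\alpha_{x'}(k)]=0$ for all $x,x'\in N$ and $f,k\in C_0(M)$.
\end{enumerate}
\end{definition}

We write $\supp\alpha_x\subseteq M$ for the support of the spectral measure of $\alpha_x$. The next proof uses the self-adjoint case of the Kleinecke--Shirokov theorem \cite{Kleinecke}.

\begin{lemma}\label{lem:jets}
All the jet algebras $\A_x$ are commutative provided that
\begin{equation}\label{first}
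[\alpha(f),X\alpha(k)]=0
\end{equation}
for all $f,k\in C_c^\infty(M)$ and all vector fields $X$ on $N$.
\end{lemma}

\begin{proof}
Let $y,W\in B(\mathcal H)$ with $y=y^*$ and $[y,[y,W]]=0$. Then $e^{\mathrm{i}sy}We^{-\mathrm{i}sy}=W+\mathrm{i}s[y,W]$ is bounded in $s\in\mathbb R$, hence $[y,W]=0$.

Now let $y=\alpha(f)$ with $f$ real, and suppose that $Z=D\alpha(k)$ commutes with $y$ at every point. Differentiating gives $[y,XZ]=-[Xy,Z]$. Both $Xy$ and $Z$ commute with $y$, so $[y,[y,XZ]]=0$ and therefore $[y,XZ]=0$. By induction on the order, $[\alpha(f),D\alpha(k)]=0$ for every $D$. Finally,
$$[XD'\alpha(f),D\alpha(k)]=X[D'\alpha(f),D\alpha(k)]-[D'\alpha(f),XD\alpha(k)]~,$$
and induction on the order of $D'$ shows that all these commutators vanish. The generating set of $\A_x$ is closed under adjoints, so $\A_x$ is commutative.
\end{proof}

Assume \eqref{first} and let $\chi$ be a character of $\A_x$. Then $\chi\circ\alpha_x\neq0$. Indeed, given $f\in C_c^\infty(M)$ choose $k\in C_c^\infty(M)$ with $kf=f$. Each term in a derivative of order $m$ of $\alpha(f)=\alpha(k)^{m+1}\alpha(f)$ contains an undifferentiated factor $\alpha(k)$, so $\chi\circ\alpha_x=0$ would force $\chi=0$. Hence $\chi\circ\alpha_x$ is evaluation at a point $p_\chi\in M$. For $v\in T_xN$ the functional $f\mapsto\chi(v\alpha(f))$ is a real derivation at $p_\chi$. We obtain a linear map
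\begin{equation}\label{phichi}
\phi_\chi\colon T_xN\to T_{p_\chi}M~,\qquad \dd f(\phi_\chi v)=\chi(v\alpha(f))~,
\end{equation}
and the vector $\phi_\chi v\in TM$ depends continuously on $\chi$.

\subsection{Isometric Families}\label{Sec2.2}

Let $M$ and $N$ be Riemannian manifolds of the same dimension. On both we denote by $\g$ the metric, seen as a symmetric bivector field, and we set $\Gamma(f,k):=\langle\g,\dd f\otimes\dd k\rangle$. Operator valued tensor fields are multiplied keeping the order of their coefficients.

\begin{definition}
A smooth quantum family of maps from $N$ to $M$ is isometric if, for all $f,k\in C_c^\infty(M)$,
\begin{equation}\label{iso}
\langle\g,\dd\alpha(f)\otimes\dd\alpha(k)\rangle=\alpha(\Gamma(f,k))~.
\end{equation}
\end{definition}

\begin{proposition}\label{prop:iso}
The family $\alpha$ is isometric if and only if it satisfies \eqref{first} and every $\phi_\chi$ is a linear isometry.
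\end{proposition}

\begin{proof}
Assume \eqref{iso}. Fix $x$ and an orthonormal basis $\{v_a\}$ of $T_xN$. Abbreviate $\hat f:=\alpha_x(f)$ and $\partial_af:=v_a\alpha(f)$. By the Leibniz rule, for all $f,k\in C_c^\infty(M)$,
$$\sum\nolimits_a(\partial_af)\,\hat k\,(\partial_af)=\sum\nolimits_a\partial_af\,\big(\partial_a(kf)-(\partial_ak)\hat f\,\big)=\alpha_x\big(\Gamma(f,kf)-\Gamma(f,k)f\big)=\alpha_x\big(k\,\Gamma(f,f)\big)~.$$
Let $f,k$ be real and $c_a:=[\hat k,\partial_af]$. Then
$$\sum\nolimits_ac_a^*c_a=\sum\nolimits_a\Big(\partial_af\,\hat k^2\,\partial_af-\partial_af\,\hat k\,\partial_af\,\hat k-\hat k\,\partial_af\,\hat k\,\partial_af+\hat k\,\partial_af\,\partial_af\,\hat k\Big)=0~,$$
because each of the four sums equals $\alpha_x(k^2\Gamma(f,f))$. Thus $c_a=0$, which is \eqref{first}.

Once \eqref{first} holds, the algebras $\A_x$ are commutative and \eqref{iso} can be tested on characters. It then says that $\phi_\chi^*$ preserves scalar products. As the dimensions agree, this means that $\phi_\chi$ is an isometry.
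\end{proof}

\section{Connections and Quantum Families}\label{Sec3}

In this section $\alpha$ is an isometric family from $N$ to $M$. We prove that it intertwines the Levi-Civita connections, and then integrate this statement along geodesics.

\subsection{Pull Back of the Levi-Civita Connection}\label{Sec3.1}

Connections on one forms are written with the direction of differentiation in the last leg, so that $\nabla(\omega k)=\nabla(\omega)k+\omega\otimes\dd k$. With $\sigma$ the flip, a connection extends to two tensors through the sum of connections
$$(\nabla\oplus\nabla)(\omega\otimes\eta)=\sigma_{23}(\nabla\omega\otimes\eta)+\omega\otimes\nabla\eta~.$$
It is metric compatible if $\dd\langle\g,\omega\otimes\eta\rangle=\langle\g,(\nabla\oplus\nabla)(\omega\otimes\eta)\rangle$, where $\g$ is paired with the first two legs. These formulas also hold for $B(\mathcal H)$-valued forms, on which $\nabla$ and $\sigma$ act through the tensor indices alone.

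Let $E$ be the complexified cotangent space of $N$ at a point and $E\vee E$ its symmetric square. Following \cite[\S5]{AW} we define
$$\Phi_\g\colon\mathrm{Hom}(E,E\vee E)\to\mathrm{Hom}(E\vee E,E)~,\qquad \Phi_\g(\psi):=\langle\g,(\psi\oplus\psi)(\cdot)\rangle\big|_{E\vee E}~,$$
where $\psi\oplus\psi$ is given by the same formula as $\nabla\oplus\nabla$.

\begin{lemma}\label{lem:Phi}
The map $\Phi_\g$ is injective.
\end{lemma}

\begin{proof}
Use $\g$ to view $\psi$ as the trilinear form $T(u,v,w)=\psi(u^\flat)(v,w)$, so that $\sigma_{23}T=T$. The equation $\Phi_\g(\psi)=0$ reads $\sigma_{12}T=-T$. The braid relation $\sigma_{12}\sigma_{23}\sigma_{12}=\sigma_{23}\sigma_{12}\sigma_{23}$ then gives $T=-T$.
\end{proof}

Every compactly supported one form on $M$ is a finite sum of forms $k\,\dd f$ with $k,f\in C_c^\infty(M)$, and every compactly supported two tensor is a finite sum of products of such forms. We set
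$$\alpha^*(k\,\dd f):=\alpha(k)\,\dd\alpha(f)~,\qquad\alpha^*(\omega\otimes\eta):=\alpha^*\omega\otimes\alpha^*\eta~.$$
These are smooth operator valued tensor fields on $N$, whose components at $x$ lie in $\A_x$. By \eqref{phichi} a character $\chi$ of $\A_x$ sends $\alpha^*\tau$ to $\phi_\chi^*\tau$. Since $\A_x$ is commutative, $\alpha^*$ is well defined, satisfies $\alpha^*\dd f=\dd\alpha(f)$, and commutes with the flip and with contraction by $\g$.

\begin{theorem}\label{thm:LC}
The Levi-Civita connections of $N$ and $M$ satisfy $\nabla\alpha^*\omega=\alpha^*\nabla\omega$ for every compactly supported one form $\omega$ on $M$.
\end{theorem}

\begin{proof}
Let $B(\omega):=\nabla\alpha^*\omega-\alpha^*\nabla\omega$. Its components at $x$ lie in $\A_x$. The two Leibniz rules give $B(\omega k)=B(\omega)\alpha(k)$. Both connections are torsion-free and $\alpha^*$ commutes with the flip, so $B(\dd f)$ is symmetric, and hence so is every $B(\omega)$.

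Apply $\dd$ to the equality $\langle\g,\alpha^*\omega\otimes\alpha^*\eta\rangle=\alpha(\langle\g,\omega\otimes\eta\rangle)$. Metric compatibility on $N$ and on $M$ yields
$$\big\langle\g,\sigma_{23}(\nabla\alpha^*\omega\otimes\alpha^*\eta)+\alpha^*\omega\otimes\nabla\alpha^*\eta\big\rangle=\big\langle\g,\sigma_{23}(\alpha^*\nabla\omega\otimes\alpha^*\eta)+\alpha^*\omega\otimes\alpha^*\nabla\eta\big\rangle~,$$
that is,
\begin{equation}\label{kerPhi}
\big\langle\g,\sigma_{23}(B(\omega)\otimes\alpha^*\eta)+\alpha^*\omega\otimes B(\eta)\big\rangle=0~.
\end{equation}
Fix a character $\chi$ of $\A_x$. Because $B(\omega k)=B(\omega)\alpha(k)$, the tensor $\chi(B(\omega))$ only depends on the value of $\omega$ at $p_\chi$. As $\phi_\chi^*$ is invertible, there is a linear map $\psi\colon E\to E\vee E$ with $\chi(B(\omega))=\psi(\phi_\chi^*\omega)$. Applying $\chi$ to \eqref{kerPhi} gives $\Phi_\g(\psi)=0$, so $\psi=0$ by Lemma~\ref{lem:Phi}. Since $x$ and $\chi$ are arbitrary, $B=0$.
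\end{proof}

\subsection{Transport along Geodesics}\label{Sec3.2}

Let $SM$ be the unit tangent bundle, $\Xi$ the geodesic vector field on it and $\Psi_t$ the local flow of $\Xi$. Let $D_t\subseteq SM$ be the open set on which the flow is defined for all times in $[0,t]$. Functions on $M$ are regarded as functions on $SM$. In particular, for $w\in SM$,
$$(\Xi f)(w)=\dd f(w)~,\qquad(\Xi^2f)(w)=(\nabla\dd f)(w,w)~.$$

Fix a unit speed geodesic $\gamma\colon[0,T)\to N$. We define $*$-homomorphisms
$$\beta_t\colon C_0(SM)\to\A_{\gamma(t)}~,\qquad\chi(\beta_t(F)):=F(\phi_\chi\dot\gamma(t))~.$$
The right hand side is continuous in $\chi$. It vanishes at infinity because, for compact $K\subseteq M$, the characters with $p_\chi\in K$ form a compact set. On $C_0(M)$ the map $\beta_t$ restricts to $\alpha_{\gamma(t)}$, so it is nondegenerate.

\begin{proposition}\label{prop:transport}
For $0\leq t<T$ and $F\in C_c(D_t)$ we have
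\begin{equation}\label{transport}
\beta_t(F\circ\Psi_{-t})=\beta_0(F)~,
\end{equation}
where $F\circ\Psi_{-t}$ is extended by zero outside $\Psi_t(D_t)$.
\end{proposition}

\begin{proof}
Let $\mathcal D$ be the set of $F\in C_c^\infty(SM)$ for which $s\mapsto\beta_s(F)$ is of class $C^1$ with derivative $\beta_s(\Xi F)$. It is an algebra. Since the $\beta_s$ are contractive, it is closed in $C_c^\infty(SM)$ for the norm $\|F\|_\infty+\|\Xi F\|_\infty$.

Let $f\in C_c^\infty(M)$ and $Y(s):=\alpha_{\gamma(s)}(f)=\beta_s(f)$. By \eqref{phichi}, $Y'(s)=\beta_s(\Xi f)$. Since $\gamma$ is a geodesic, Theorem~\ref{thm:LC} gives
$$Y''(s)=(\nabla\dd\alpha(f))(\dot\gamma,\dot\gamma)=(\alpha^*\nabla\dd f)(\dot\gamma,\dot\gamma)=\beta_s(\Xi^2f)~.$$
So $f$ and $\Xi f$ are in $\mathcal D$. These elements generate the fibrewise polynomial functions with coefficients in $C_c^\infty(M)$. By a partition of unity and the Weierstrass theorem, any $F\in C_c^\infty(SM)$ is a $C^1$ limit of such functions with supports in a fixed compact set. Hence $\mathcal D=C_c^\infty(SM)$.

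For $F\in C_c^\infty(D_t)$ and $0\leq s\leq t$ set $F_s:=F\circ\Psi_{-s}$. These functions are smooth in all variables, are supported in a fixed compact set, and satisfy $\partial_sF_s=-\Xi F_s$. Thus
$$\tfrac{\dd}{\dd s}\,\beta_s(F_s)=\beta_s(\Xi F_s)+\beta_s(\partial_sF_s)=0~.$$
This proves \eqref{transport} for smooth $F$, and the general case follows by uniform approximation.
\end{proof}

For $p\in M$ let $r_M(p)\in(0,\infty]$ be the supremum of the numbers $r$ such that all unit speed geodesics issuing from $p$ are defined on $[0,r]$. By the proof of the Hopf--Rinow theorem, it is also the supremum of the radii of the compact closed balls centred at $p$. On a connected manifold $r_M$ is therefore identically $\infty$ in the complete case, and is finite and $1$-Lipschitz otherwise.

\begin{theorem}\label{thm:rigid}
Let $\alpha$ be an isometric family from a connected manifold $N$ to $M$. If for every $x\in N$ the function $r_M$ is bounded away from zero on $\supp\alpha_x$, then $\alpha$ is classical. This is the case if $M$ is complete, or if every $\supp\alpha_x$ is compact.
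\end{theorem}

\begin{proof}
Fix $x\in N$ and $r>0$ such that $r_M>r$ on $\supp\alpha_x$ and $r_N(x)>r$. Let $\gamma$ be a unit speed geodesic issuing from $x$, let $0\leq t\leq r$, and let $E_t$ be the spectral measure of $\beta_t$. The measure $E_0$ is concentrated over $\supp\alpha_x$, so $E_0(D_t)=1$.

By \eqref{transport}, $E_t(\Psi_t(U))=E_0(U)$ for all Borel sets $U\subseteq D_t$. In particular $E_t$ is concentrated on $\Psi_t(D_t)$, and
$$\alpha_{\gamma(t)}(f)=\int_{D_t}f\circ\Psi_t\;\dd E_0~\in~\A_x''~,\qquad f\in C_0(M)~.$$
Thus $\alpha_{x'}(f)\in\A_x''$ for all $x'$ in an open neighbourhood of $x$. Differentiating, $\A_{x'}\subseteq\A_x''$ on that neighbourhood.

For a fixed $x_0$, the set of points $x$ with $\A_x\subseteq\A_{x_0}''$ is therefore open. It is closed because the functions $D\alpha(f)$ are continuous. So it is all of $N$, and every $\alpha_x(f)$ lies in the commutative von Neumann algebra $\A_{x_0}''$.
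\end{proof}

\begin{remark}
Commutativity of the derivatives of an isometric action, and the use of the Levi-Civita connection in this context, go back to \cite{GJ}. There the global conclusion is reached through the frame bundle and a Euclidean embedding. Geodesics are used for related purposes in \cite{CG}. The argument above is local and involves neither a coproduct nor an antipode, which is why compactness plays no role in it.
\end{remark}

\section{Quantum Symmetries of Manifolds}\label{Sec4}

Let $Q$ be the $C^*$-algebra of a locally compact quantum group $\G$, with coproduct $\Delta$. An action of $\G$ on a manifold $M$ is a nondegenerate $*$-homomorphism $\alpha$ from $C_0(M)$ to the multiplier algebra of $C_0(M)\otimes Q$ such that
$$(\alpha\otimes\id)\circ\alpha=(\id\otimes\Delta)\circ\alpha~,\qquad\overline{\mathrm{span}}\;\alpha(C_0(M))(1\otimes Q)=C_0(M)\otimes Q~.$$
Representing $Q$ faithfully and nondegenerately on $\mathcal H$, evaluation at $x\in M$ gives nondegenerate representations $\alpha_x$. We treat isometric actions in Section~\ref{Sec4.1} and smooth actions of compact quantum groups in Section~\ref{Sec4.2}.

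\subsection{Locally Compact Quantum Groups}\label{Sec4.1}

Here $Q=C_0(\G)$ acts on $\mathcal H=L^2(\G)$, and $L^\infty(\G)=Q''$. The only fact we need from the general theory is the following form of left invariance \cite[\S3]{KV}. The left Haar weight $\varphi$ is faithful, and
\begin{equation}\label{haar}
\varphi\big((\mu\otimes\id)\Delta(a)\big)=\varphi(a)
\end{equation}
for all normal states $\mu$ and all positive $a\in L^\infty(\G)$, the value $\infty$ being allowed.

\begin{definition}
An action $\alpha$ of $\G$ on a Riemannian manifold $M$ with Laplacian $\mathscr L$ is
\begin{enumerate}
\item[i.)] faithful if the operators $\alpha_x(f)$ generate $L^\infty(\G)$ as a von Neumann algebra,
\item[ii.)] isometric if, for all $f\in C_c^\infty(M)$ and all normal states $\mu$, the continuous function $f_\mu:=(\id\otimes\mu)\alpha(f)$ satisfies $\mathscr Lf_\mu=(\mathscr Lf)_\mu$ in the sense of distributions.
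\end{enumerate}
\end{definition}

Condition ii.) is a weak form of the definition in \cite{Gos09,GR}. It holds whenever the maps $(\id\otimes\mu)\circ\alpha$ commute with $\mathscr L$ on a domain containing $C_c^\infty(M)$.

\begin{theorem}\label{thm:main}
Let a locally compact quantum group $\G$ act faithfully and isometrically on a connected Riemannian manifold $M$. Then $L^\infty(\G)$ is commutative, that is, $\G$ is a locally compact group.
\end{theorem}

\begin{proof}
The proof is in three steps.
\begin{enumerate}
\item[i.)] \emph{The action is an isometric family.} For $f\in C_c^\infty(M)$ all the distributions $\mathscr L^nf_\mu=(\mathscr L^nf)_\mu$ are continuous functions, so $f_\mu$ is smooth by elliptic regularity. By polarization all matrix coefficients of $\alpha(f)$ are smooth. The uniform boundedness principle makes their derivatives the matrix coefficients of locally bounded operator functions, so $\alpha(f)$ is norm smooth.

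Now $\mathscr L\alpha(f)=\alpha(\mathscr Lf)$. We take the sign of $\mathscr L$ for which
$$2\Gamma(f,k)=\mathscr L(fk)-(\mathscr Lf)k-f\mathscr Lk~.$$
The same formula holds for operator valued functions, and comparing the two gives \eqref{iso}. If $M$ is complete, Theorem~\ref{thm:rigid} ends the proof. From now on $r_M$ is finite and continuous.

\item[ii.)] \emph{If $p\in\supp\alpha_x$ then $r_M(p)\leq r_M(x)$.} Otherwise there are $r,\varepsilon>0$ with $r_M(x)<r<r+\varepsilon<r_M(p)$. Some unit speed geodesic $\gamma\colon[0,T)\to M$ issuing from $x$, with $T\leq r$, then leaves every compact set as $t\to T$.

Choose $k\in C_c(M)$ supported in the ball of radius $\varepsilon$ around $p$, with $k(p)\neq0$. Then $\alpha_x(k)\neq0$. Choose $f\in C_c(M)$ equal to $1$ on the closed ball of radius $r+\varepsilon$ around $p$, which is compact. For $t<T$ we have $k\in C_c(D_t)$ and $(k\circ\Psi_{-t})f=k\circ\Psi_{-t}$. Hence \eqref{transport} gives
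$$\alpha_x(k)\,\alpha_{\gamma(t)}(f)=\alpha_x(k)~.$$
For $q\in Q$ the function $\alpha(f)(1\otimes q)$ vanishes at infinity, so $\alpha_{\gamma(t)}(f)q\to0$ as $t\to T$. Thus $\alpha_x(k)q=0$ for all $q\in Q$, a contradiction.

\item[iii.)] \emph{The function $r_M$ is constant on $\supp\alpha_x$.} For $c>0$ let $U:=\{r_M>c\}$, and let $e\in L^\infty(\G)$ be the spectral projection of $\alpha_x$ for $U$. Take $f\in C_0(U)$. By ii.), $\alpha_{x'}(f)=0$ for $x'\notin U$, so $\alpha(f)(1\otimes q)\in C_0(U)\otimes Q$ for all $q\in Q$. Since $\Delta(\alpha_x(f))=(\alpha_x\otimes\id)\alpha(f)$, it follows that
$$(e\otimes1)\,\Delta(\alpha_x(f))=\Delta(\alpha_x(f))~.$$
Letting $f$ increase to the characteristic function of $U$ we obtain $\Delta(e)\leq e\otimes1$.

If $e\neq1$, there is a normal state $\mu$ with $\mu(e)=0$. Then $(\mu\otimes\id)\Delta(e)=0$, and \eqref{haar} gives $e=0$. So $e\in\{0,1\}$ for every $c$. If $r_M$ took two values $c_1<c_2$ on $\supp\alpha_x$, any $c$ strictly between them would give a projection $e$ different from $0$ and $1$.
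\end{enumerate}
By iii.) the hypothesis of Theorem~\ref{thm:rigid} is satisfied. Hence $\alpha$ is classical, and $L^\infty(\G)$ is commutative by faithfulness.
\end{proof}

\subsection{Compact Quantum Groups}\label{Sec4.2}

Let now $\G$ be compact. We denote by $Q$ any of its $C^*$-algebras, by $H\subseteq Q$ the dense Hopf $*$-algebra and by $h$ the Haar state. Sweedler's notation is $\Delta(q)=q_1\otimes q_2$ and $\rho(a)=a_0\otimes a_1$, and $\overline S$ is the inverse of the antipode $S$.

Every finite-dimensional $H$-comodule is unitarizable, and so is its conjugate. Hence it has a basis $\{e_i\}$, with $\rho(e_j)=\sum_ie_i\otimes u_{ij}$, such that
\begin{equation}\label{unitary}
\sum\nolimits_ju_{ij}u_{kj}^*=\delta_{ik}~,\qquad\sum\nolimits_j\lambda_ju_{ij}^*u_{kj}=\lambda_i\delta_{ik}
\end{equation}
for suitable numbers $\lambda_j>0$.

The next lemma adapts the normality of commuting tuples which are both spherical isometries and spherical coisometries, cf.\ \cite{Athavale}. The formal variable $t$ is self-adjoint.

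\begin{lemma}\label{lem:normal}
Let $A$ be a commutative complex $H$-comodule algebra and $\theta\colon A\to\mathbb C[[t]]$ an algebra map. Set $\rho_\theta:=(\theta\otimes\id)\circ\rho\colon A\to Q[[t]]$. Then $[\rho_\theta(a)^*,\rho_\theta(b)]=0$ for all $a,b\in A$.
\end{lemma}

\begin{proof}
Take a finite-dimensional subcomodule containing $a$ and $b$, with a basis as in \eqref{unitary}, and set $y_j:=\rho_\theta(e_j)$. These elements commute with each other. By \eqref{unitary}, the elements
$$c:=\sum\nolimits_iy_iy_i^*~,\qquad c':=\sum\nolimits_j\lambda_jy_j^*y_j$$
lie in $\mathbb C[[t]]$ and are therefore central. Using $y_iy_j=y_jy_i$ and its adjoint,
\begin{align*}
\sum\nolimits_{i,j}\lambda_j[y_i^*,y_j]^*[y_i^*,y_j]
&=\sum\nolimits_{i,j}\lambda_j\big(y_j^*y_iy_i^*y_j-y_j^*y_jy_iy_i^*-y_iy_i^*y_j^*y_j+y_iy_j^*y_jy_i^*\big)\\
&=cc'-cc'-cc'+cc'=0~.
\end{align*}
Suppose that the series $[y_i^*,y_j]$ are not all zero, and let $n$ be the least of their orders. Then the coefficient of $t^{2n}$ on the left hand side is a nonzero positive element of $Q$, a contradiction.
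\end{proof}

Let $\alpha$ be an action of $\G$ on $M$, and let $K\subseteq M$ be compact. By nondegeneracy there is $k\in C_c(M)$ with $\|\alpha_x(k)-1\|<1$ for $x\in K$. Then $\supp\alpha_x\subseteq\supp k$ for $x\in K$. So $\alpha$ extends to a map $C(M)\to C(M,Q)$, continuous for locally uniform convergence.

As in \cite{Gos20}, the action is called \emph{smooth} if $\alpha(C^\infty(M))\subseteq C^\infty(M,Q)$ and $\alpha(C^\infty(M))(1\otimes Q)$ spans a dense subspace of the Fr\'echet space $C^\infty(M,Q)$. In that case $\alpha\colon C^\infty(M)\to C^\infty(M,Q)$ is continuous, by the closed graph theorem.

\begin{theorem}\label{thm:compact}
Let a compact quantum group act smoothly on a connected manifold $M$, not necessarily compact. If the elements $\alpha_x(f)$ generate $Q$, then $Q$ is commutative.
\end{theorem}

\begin{proof}
Let $A\subseteq C^\infty(M)$ be the union of the finite-dimensional subspaces on which $\alpha$ restricts to an $H$-coaction. It is a comodule algebra, closed under complex conjugation. As in \cite{Podles}, for $f\in C^\infty(M)$ and $q\in H$ set $f_q:=(\id\otimes h)(\alpha(f)(1\otimes q))$. Invariance of $h$ gives $\alpha(f_q)=f_{q_2}\otimes\overline S(q_1)$, so $f_q\in A$. Applying $\id\otimes h$ to the density condition shows that $A$ is dense in $C^\infty(M)$.

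Let $\gamma$ be a smooth curve in $M$. Define $\theta(f)$ to be the Taylor series of $f(\gamma(s))$ at $s=0$, with $s$ replaced by $\mathrm it$. For real $f,k\in A$ put $Y(s)=\alpha_{\gamma(s)}(f)$ and $Z(s)=\alpha_{\gamma(s)}(k)$. The coefficient of $t$ in Lemma~\ref{lem:normal} gives $[Y,Z']-[Y',Z]=0$ at $s=0$. Differentiating $[Y,Z]=0$ gives $[Y,Z']+[Y',Z]=0$. Hence $[Y(0),Z'(0)]=0$. By density and continuity, \eqref{first} holds.

The maps $\phi_\chi$ are now defined. Formula \eqref{phichi} holds for all $f\in C^\infty(M)$, because near $x$ the function $\alpha(f)$ only depends on the restriction of $f$ to a compact set. For a finite-dimensional subcomodule $V\subseteq A$ with a basis as in \eqref{unitary}, consider the quadratic form $g_V(v):=\sum_i|\dd e_i(v)|^2$ on $TM$. By \eqref{unitary},
$$\sum\nolimits_j\big(v\alpha(e_j)\big)\big(v\alpha(e_j)\big)^*=g_V(v)\,1~,$$
and applying a character gives $g_V(\phi_\chi v)=g_V(v)$.

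Since $A$ is dense, each point has a neighbourhood on which some $g_V$ is positive definite. Countably many such neighbourhoods cover $M$. A combination $\sum_nc_ng_{V_n}$, with $c_n>0$ small enough for convergence in the smooth topology, is then a Riemannian metric for which all the $\phi_\chi$ are isometries. By Proposition~\ref{prop:iso} the family $\alpha$ is isometric. Its supports are compact, so Theorem~\ref{thm:rigid} applies.
\end{proof}

\begin{remark}
Differentiability is used in an essential way in this section. We make no claim about actions on manifolds that are merely continuous.
\end{remark}

\section{Quantum Symmetries of Varieties}\label{Sec5}

We turn to coactions $\rho\colon A\to A\otimes H$ of a Hopf algebra on a commutative domain. Such a coaction is \emph{inner faithful} if its coefficients lie in no proper Hopf subalgebra. For compact quantum groups, analyticity takes the place of geodesics, as in the theorem of \cite{GV} on analytic families of normal operators. No $*$-structure on $A$ is assumed, and $A$ may be singular.

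\begin{theorem}\label{thm:domain}
If the Hopf $*$-algebra $H$ of a compact quantum group coacts inner faithfully on a commutative complex domain $A$, then $H$ is commutative.
\end{theorem}

\begin{proof}
Let $V\subseteq A$ be a finite-dimensional subcomodule, with a basis as in \eqref{unitary}. It generates a comodule algebra, which is the coordinate ring of an irreducible variety $Z$. Lemma~\ref{lem:normal}, with $\theta$ the evaluation at $x\in Z$, gives
$$\sum\nolimits_{k,l}\overline{e_k(x)}\,e_l(x)\,[u_{ki}^*,u_{lj}]=0~.$$
In a holomorphic chart around a smooth point the functions $e_l$ are linearly independent, because the chart is Zariski dense. Comparing Taylor coefficients in $x$ and $\bar x$, the products $\overline{e_k}e_l$ are linearly independent too. Hence $[u_{ki}^*,u_{lj}]=0$ for all indices.

In particular each $u_{ki}$ is normal, and Fuglede's theorem gives $[u_{ki},u_{lj}]=0$. Since $V$ is arbitrary, the coefficients of $\rho$ generate a commutative $*$-algebra. This is a Hopf subalgebra, as $S(u_{ij})=u_{ji}^*$.
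\end{proof}

We now drop positivity and work over an algebraically closed field $\Bbbk$ of characteristic zero. Let $A$ be a smooth affine domain and $\Omega^1$ its module of K\"ahler differentials. Derivations and $\dd$ act on the first leg of $A\otimes H$. The formula $\rho(a\,\dd b)=\rho(a)\,\dd\rho(b)$ makes $\Omega^1$ a covariant bimodule exactly when
\begin{equation}\label{kahler}
[\rho(a),X\rho(b)]=0
\end{equation}
for all $a,b\in A$ and all derivations $X$ of $A$. This is the algebraic form of \eqref{first}. We say that $\rho$ preserves a nondegenerate symmetric bivector field $\g$ if $\Gamma\colon A\otimes A\to A$, $\Gamma(a,b)=\langle\g,\dd a\otimes\dd b\rangle$, is colinear.

\begin{theorem}\label{thm:cosemi}
Let a cosemisimple Hopf algebra $H$ coact inner faithfully on a smooth affine domain $A$.
\begin{enumerate}
\item[i.)] $H$ is commutative if and only if \eqref{kahler} holds.
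\item[ii.)] If $\rho$ preserves a nondegenerate symmetric bivector field, then $H$ is commutative.
\end{enumerate}
\end{theorem}

\begin{proof}
i.) Necessity is clear. Assume \eqref{kahler}, so that $\Omega^1$ and $\Omega^1\otimes_A\Omega^1$ are covariant bimodules. Since $\Omega^1$ is projective it has a connection $\nabla$, not covariant in general. As in \cite[\S4.1]{AW}, its adjoint coaction
$$\delta^{\mathrm{Ad}}(\nabla)(\omega):=\nabla(\omega_0)_0\otimes\nabla(\omega_0)_1S(\omega_1)$$
obeys the rule
$$\delta^{\mathrm{Ad}}(\nabla)(\omega a)=\delta^{\mathrm{Ad}}(\nabla)(\omega)\,(a\otimes1)+\omega\otimes_A\dd a\otimes1~.$$
This follows from the Leibniz rule for $\nabla$ and from $a_0\otimes a_1S(a_2)=a\otimes1$. With $h$ the normalized integral of $H$, the map $\widetilde\nabla:=(\id\otimes h)\circ\delta^{\mathrm{Ad}}(\nabla)$ is therefore again a connection. It is colinear, by invariance of $h$.

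Let $\mathcal B\subseteq A\otimes H$ be the algebra generated by $A\otimes1$, by $\rho(A)$ and by all $X\rho(A)$. Write $\widetilde\nabla(\dd b)=\sum_ic_i\,\dd a_i\otimes_A\dd a_i'$. Pairing the colinearity equation for $\widetilde\nabla(\dd b)$ with vector fields $Y$ and $X$ gives
$$XY\rho(b)=(\widetilde\nabla_XY)\rho(b)+\sum\nolimits_i\rho(c_i)\,Y\rho(a_i)\,X\rho(a_i')~\in~\mathcal B~,$$
where $\widetilde\nabla_XY$ is the dual connection. So $\mathcal B$ is stable under all derivations of $A$, and then so is its centre. The centre contains $\rho(A)$ by \eqref{kahler}. Hence it contains all $X\rho(A)$, and $\mathcal B$ is commutative.

At a fixed point $x$ of the variety, the functionals $a\mapsto(X_1\cdots X_na)(x)$, $n\geq0$, separate the elements of $A$. They thus span the dual of any finite-dimensional subcomodule. All coefficients of $\rho$ consequently lie in the commutative algebra $(\mathrm{ev}_x\otimes\id)(\mathcal B)$.

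If $u$ is a matrix of coefficients, the entries of $S(u)=u^{-1}$ commute with whatever commutes with those of $u$. So the coefficients and their antipodes generate a commutative subbialgebra. In it the transpose of $S(u)$ is inverse to the transpose of $u$, whence $S^2(u)=u$. It is thus a Hopf subalgebra, and equals $H$.

ii.) Apply $\rho$ to $\Gamma(a,bc)=\Gamma(a,b)c+\Gamma(a,c)b$ and use colinearity of $\Gamma$. After cancellation we are left with
$$\big\langle\g,\dd\rho(a)\otimes[\rho(b),\dd\rho(c)]\big\rangle=0~.$$
The antipode of $H$ is bijective, and $(1\otimes\overline S(a_1))\,\dd\rho(a_0)=\dd a\otimes1$. So we may replace $\dd\rho(a)$ by $\dd a\otimes1$ in this equality. Nondegeneracy of $\g$ then gives \eqref{kahler}.
\end{proof}

\subsection*{A cotriangular example}

We finally show that \eqref{kahler} does not follow from cosemisimplicity, even when $S^2=\id$. In particular the positivity in Theorem~\ref{thm:domain} cannot be replaced by involutivity. The example belongs to the class of cotriangular twists of algebraic groups studied in \cite{EG}. The point is to choose a twist whose bivector field vanishes on the variety.

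\begin{theorem}\label{thm:example}
There is an infinite-dimensional, noncommutative and cosemisimple Hopf algebra with $S^2=\id$ which coacts inner faithfully on $\Bbbk[x,y,z]$, preserving the grading.
\end{theorem}

\begin{proof}
Let $\mathcal O(SL_3)$ coact on $A=\Bbbk[x,y,z]$ by $\rho(e_j)=\sum_ie_i\otimes u_{ij}$, where $(e_1,e_2,e_3)=(x,y,z)$. Let $X,Y\in\mathfrak{sl}_3$ be the commuting nilpotent matrices with $X(u_{ij})=\delta_{i1}\delta_{j3}$ and $Y(u_{ij})=\delta_{i2}\delta_{j3}$. They act on $A$ as $x\partial_z$ and $y\partial_z$. Define, in the convolution algebra,
$$\mathsf r:=X\otimes Y-Y\otimes X~,\qquad J:=\exp(\mathsf r)\colon\mathcal O(SL_3)\otimes\mathcal O(SL_3)\to\Bbbk~.$$
The series is finite on each element. Since $X$ and $Y$ are primitive and commute, both sides of the $2$-cocycle identity for $J$ equal $\exp(\mathsf r_{12}+\mathsf r_{13}+\mathsf r_{23})$.

Let $H$ be the twisted Hopf algebra \cite{Doi}. It has the coalgebra structure of $\mathcal O(SL_3)$, so it is infinite-dimensional and cosemisimple. Its product and antipode are
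$$a\cdot b=J(a_1\otimes b_1)\,a_2b_2\,J^{-1}(a_3\otimes b_3)~,\qquad S_J(a)=U(a_1)S(a_2)U^{-1}(a_3)~,$$
where $U(a)=J(a_1\otimes S(a_2))$. Here $U=\exp(-XY+YX)=\epsilon$, so $S_J=S$ is involutive.

We have $J^{\pm1}(u_{ij}\otimes u_{kl})=\delta_{ij}\delta_{kl}\pm(\delta_{i1}\delta_{k2}-\delta_{i2}\delta_{k1})\delta_{j3}\delta_{l3}$. Therefore
$$u_{11}\cdot u_{21}=u_{11}u_{21}+u_{31}^2~,\qquad u_{21}\cdot u_{11}=u_{11}u_{21}-u_{31}^2~,$$
and $H$ is noncommutative.

The map $\rho$ makes $A$ an $H$-comodule algebra for the twisted product $a*b=a_0b_0J^{-1}(a_1\otimes b_1)$, that is, for $m\circ\exp(-\mathsf r)$ with $m$ the usual product. On $A\otimes A$,
$$\mathsf r=(x\otimes y-y\otimes x)\,(\partial_z\otimes\partial_z)~.$$
Hence $m\circ\mathsf r=0$, and the twisted product is the usual commutative one.

Finally, for each $n$ the twisted and the untwisted products of $n$ elements $u_{ij}$ span the same space. So the $u_{ij}$ generate $H$, and the coaction is inner faithful.
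\end{proof}

\end{document}
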